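# A Short Proof of the Concavity Theorem for Linear Gaussian Covariance Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The log-likelihood of a Gaussian model with linear constraints on the covariance matrix is strictly concave on the region $0\prec\Sigma\prec 2S_n$, where $S_n$ is the sample covariance matrix. Zwiernik, Uhler and Richards proved, with explicit probability bounds, that this region contains the true covariance matrix, the maximum likelihood estimator and the least squares estimator. We derive all three inclusions from a bound on one Frobenius norm, whose tail is controlled by a two-line Lipschitz estimate. The argument recovers their finite-sample bounds for every sample size and dimension. It also improves the failure probability for the maximum likelihood estimator from order $1/n$ to exponentially small.

## 1. Introduction

Prior knowledge about a random vector often takes the form of linear equations in the entries of its covariance matrix. Stationarity, marginal independence and Brownian evolution along a tree [Fel73] all lead to such equations. The resulting Gaussian models, and iterative methods for fitting them, go back to Anderson [And70, And73].

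Write $\|\cdot\|$ for the spectral norm and $\|\cdot\|_F$ for the Frobenius norm. An affine space $\mathcal L$ of symmetric $p\times p$ matrices defines the *linear Gaussian covariance model* $\mathcal M=\{\Sigma\in\mathcal L:\Sigma\succ0\}$. We observe independent vectors $X_1,\dots,X_n\sim\mathcal N_p(\mu,\Sigma_*)$ with $\Sigma_*\in\mathcal M$, and put
$$
S_n=\frac1n\sum_{i=1}^n(X_i-\bar X)(X_i-\bar X)^T,\qquad
\ell(\Sigma)=-\frac n2\log\det\Sigma-\frac n2\operatorname{tr}(S_n\Sigma^{-1}).
$$
Throughout we take $n>p$, which is the condition for $S_n$ to have full rank almost surely. A maximum likelihood estimator (MLE) $\hat\Sigma$ is a global maximizer of $\ell$ on $\mathcal M$. The least squares estimator $\bar\Sigma$ is the point of $\mathcal L$ nearest to $S_n$ in Frobenius norm.

The function $\ell$ can have several local maxima on $\mathcal M$. Zwiernik, Uhler and Richards [ZUR17] showed that this causes little trouble in large samples. Their main result is that $\ell$ is strictly concave on the convex set
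$$
\Delta_{2S_n}=\{\Sigma\in\mathcal L:\ 0\prec\Sigma\prec2S_n\},
$$
and that this set contains $\Sigma_*$, $\hat\Sigma$ and $\bar\Sigma$ with high probability. The statement about $\Sigma_*$ reduces at once to one about a Wishart eigenvalue. The substance lies in two finite-sample theorems about the estimators.

For the MLE, let $\epsilon_0=\frac12\log2-\frac14$, and let $\psi$ and $\psi_1$ be the digamma and trigamma functions. Then [ZUR17, Theorem 3.7] states that
$$
\mathbb P(\hat\Sigma\in\Delta_{2S_n})\ \ge\ 1-B_{n,p},\tag{1.1}
$$
where
$$
B_{n,p}=\frac1{\epsilon_0^2}\left[\frac{2(n-1)p}{n^2}+\sum_{i=1}^p\psi_1\big(\tfrac{n-i}2\big)+\Big(p\log\tfrac2{n-1}+\sum_{i=1}^p\psi\big(\tfrac{n-i}2\big)\Big)^2\right],
$$
and that $B_{n,p}=4p/(n\epsilon_0^2)+O(n^{-2})$ for fixed $p$.

For the least squares estimator, let $\kappa=\|\Sigma_*\|\,\|\Sigma_*^{-1}\|$ and
$$
\epsilon_n=\sqrt{\frac{2+\kappa\sqrt p}{1+\kappa\sqrt p}}-\sqrt{\frac{n-1}n}-\sqrt{\frac pn}.
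$$
If $n\ge15$ and $\epsilon_n>0$, then [ZUR17, Theorem 3.10] states that each of the relations $\bar\Sigma\succ0$ and $\bar\Sigma\prec2S_n$ fails with probability at most $2e^{-n\epsilon_n^2/2}$, so that
$$
\mathbb P(\bar\Sigma\in\Delta_{2S_n})\ \ge\ 1-4e^{-n\epsilon_n^2/2}.\tag{1.2}
$$

The two theorems are proved there by different methods. For (1.1), the trace and the log-determinant of a Wishart matrix are estimated separately, the latter through its factorization into chi-squared variables and its moment-generating function. For (1.2), a chain of eigenvalue perturbation bounds leads to the Davidson–Szarek theorem on extreme singular values [DS01]. Later work has developed algebraic methods for finding all critical points [STZ20] and convex substitutes for the MLE [Zwi23]. We know of no other proof of (1.1) or (1.2).

In this paper we obtain both theorems from one random variable. For $\Sigma\succ0$ define
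$$
R(\Sigma)=\|\Sigma^{-1/2}S_n\Sigma^{-1/2}-I_p\|_F,\qquad R_*=R(\Sigma_*).
$$
The proof consists of three facts.

1. The variable $\sqrt{n(1+R_*)}$ is a $1$-Lipschitz function of a standard Gaussian matrix.
2. If $R_*<1/2$, then $\Sigma_*$ and $\hat\Sigma$ lie in $\Delta_{2S_n}$.
3. If $R_*<1/(1+\kappa)$, then so does $\bar\Sigma$.

We take three elementary observations from [ZUR17] and reprove them where they are used: the Hessian formula, the fact that a large likelihood forces $\Sigma\prec2S_n$, and the inequality $\|S_n-\bar\Sigma\|_F\le\|S_n-\Sigma_*\|_F$. Taking a square root to make a quadratic statistic Lipschitz is also a known device. Kashlak and Kong [KK17] use it for Schatten norms of sample covariance matrices, and Koltchinskii and Lounici [KL17] give a related use of Gaussian concentration. Our contribution is the reduction of both theorems to $R_*$, together with the observation that the shifted root in the first fact is sharp enough to recover the published constants.

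Section 2 contains the proof and its consequence for hill-climbing methods. Section 3 compares the two approaches. The appendix, which the main text does not need, shows that Markov's inequality suffices if only (1.1) is wanted.

## 2. The region of concavity

We begin with the curvature of $\ell$, following [ZUR17].

**Proposition 2.1.** *The function $\ell$ is strictly concave on $\Delta_{2S_n}$.*

*Proof.* Let $H\neq0$ be symmetric and put $K=\Sigma^{-1}H\Sigma^{-1/2}\ne0$. Then
$$
\frac{d^2}{dt^2}\,\ell(\Sigma+tH)\Big|_{t=0}=-\frac n2\operatorname{tr}\big(K^T(2S_n-\Sigma)K\big),
$$
which is negative when $2S_n-\Sigma\succ0$. ∎

### 2.1. The true covariance matrix and a Lipschitz estimate

The matrix $n\Sigma_*^{-1/2}S_n\Sigma_*^{-1/2}$ has the law of $ZZ^T$, where $Z$ is a $p\times(n-1)$ matrix of independent standard normal variables. Consequently,
$$
\mathbb P(\Sigma_*\in\Delta_{2S_n})=\mathbb P\big(\lambda_{\min}(ZZ^T)>n/2\big),\tag{2.1}
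$$
and we may take $nR_*=\|ZZ^T-nI_p\|_F$. Each diagonal entry of $ZZ^T-nI_p$ has second moment $2(n-1)+1$, and each off-diagonal entry has second moment $n-1$. Hence $\rho=(\mathbb E R_*^2)^{1/2}$ satisfies
$$
\rho^2=\frac{p\,[(n-1)(p+1)+1]}{n^2}\ \le\ \frac{p(p+1)}n.\tag{2.2}
$$

The only tail bound that we quote is the Gaussian concentration inequality [BLM13, Theorem 5.6]: if $g$ is $1$-Lipschitz on a Euclidean space and $Z$ is standard Gaussian, then $\mathbb P(g(Z)\ge\mathbb Eg(Z)+t)\le e^{-t^2/2}$ for all $t\ge0$.

**Lemma 2.2.** *For every $r\ge\rho$,*
$$
\mathbb P(R_*\ge r)\ \le\ \exp\Big(-\frac n2\big(\sqrt{1+r}-\sqrt{1+\rho}\,\big)^2\Big).
$$

*Proof.* Let $g(Z)=\big(n+\|ZZ^T-nI_p\|_F\big)^{1/2}=\sqrt{n(1+R_*)}$. Since $\|Z\|^2=\|ZZ^T\|\le g(Z)^2$, every $p\times(n-1)$ matrix $H$ satisfies
$$
g(Z+H)^2\ \le\ g(Z)^2+2\|Z\|\,\|H\|_F+\|H\|_F^2\ \le\ \big(g(Z)+\|H\|_F\big)^2 .
$$
Thus $g$ is $1$-Lipschitz. Jensen's inequality gives $\mathbb Eg(Z)\le\sqrt{n(1+\rho)}$. Now apply Gaussian concentration with $t=\sqrt{n(1+r)}-\sqrt{n(1+\rho)}$. ∎

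### 2.2. The maximum likelihood estimator

The next lemma is deterministic. It shows that one matrix with $R<1/2$ confines to $\Delta_{2S_n}$ every matrix of the model that fits the data at least as well.

**Lemma 2.3.** *Suppose that $\Sigma_0\in\mathcal M$ and $R(\Sigma_0)<1/2$. Then $\{\Sigma\in\mathcal M:\ell(\Sigma)\ge\ell(\Sigma_0)\}$ is a compact subset of $\Delta_{2S_n}$. In particular, the MLE exists, is unique and lies in $\Delta_{2S_n}$.*

*Proof.* Let $\lambda_i(\Sigma)$ denote the eigenvalues of $\Sigma^{-1/2}S_n\Sigma^{-1/2}$, so that $R(\Sigma)^2=\sum_i(\lambda_i(\Sigma)-1)^2$. As in [Wat64], write
$$
\frac2n\big(\ell(S_n)-\ell(\Sigma)\big)=\sum_{i=1}^pf(\lambda_i(\Sigma)),
$$
where
$$
f(x)=x-1-\log x=(x-1)^2\int_0^1\frac{t\,dt}{1-t+tx}.
$$
The integral decreases in $x$, so $f(x)\le4f(\tfrac12)(x-1)^2$ for $x\ge\frac12$. Every $\lambda_i(\Sigma_0)$ exceeds $\frac12$, because $R(\Sigma_0)<\frac12$. Therefore $\ell(\Sigma)\ge\ell(\Sigma_0)$ implies
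$$
\sum_if(\lambda_i(\Sigma))\ \le\ \sum_if(\lambda_i(\Sigma_0))\ \le\ 4f(\tfrac12)R(\Sigma_0)^2\ <\ f(\tfrac12).
$$
The function $f$ is nonnegative, decreases on $(0,1]$, increases on $[1,\infty)$, and has $f(2)>f(\frac12)$. So every $\lambda_i(\Sigma)$ lies in $(\frac12,2)$, that is, $\frac12S_n\prec\Sigma\prec2S_n$.

The level set is thus contained in $\Delta_{2S_n}$, and it is a closed subset of the compact set $\{\Sigma\in\mathcal L:\frac12S_n\preceq\Sigma\preceq2S_n\}$. Hence $\ell$ attains its maximum over $\mathcal M$, and all maximizers lie in $\Delta_{2S_n}$. Proposition 2.1 gives uniqueness. ∎

**Theorem 2.4.** *If $\rho<1/2$, then with probability at least*
$$
1-\exp\Big(-\frac n{12}\big(\tfrac12-\rho\big)^2\Big)\tag{2.3}
$$
*the MLE exists, is unique, and lies in $\Delta_{2S_n}$ together with $\Sigma_*$. Moreover, (1.1) holds for all $n>p$.*

*Proof.* Apply Lemma 2.3 with $\Sigma_0=\Sigma_*$ and Lemma 2.2 with $r=\frac12$. Since $\sqrt{3/2}-\sqrt{1+\rho}\ge(\frac12-\rho)/\sqrt6$, this gives (2.3).

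It remains to compare constants. We use the standard inequalities $\psi_1(x)=\sum_{k\ge0}(x+k)^{-2}\ge1/x$ and $\psi(x)\le\log x-1/(2x)$ for $x>0$; see [Alz97] for the latter. The first shows that the first two terms in the bracket defining $B_{n,p}$ add up to at least
$$
\frac{2(n-1)p}{n^2}+\frac{2p}{n-1}\ \ge\ \frac{4p}n.
$$
The second, with $\log y\ge1-1/y$ and (2.2), gives
$$
\sum_{i=1}^p\Big(\log\tfrac{n-1}2-\psi\big(\tfrac{n-i}2\big)\Big)\ \ge\ \sum_{i=1}^p\Big(\log\frac{n-1}{n-i}+\frac1{n-i}\Big)\ \ge\ \sum_{i=1}^p\frac in\ \ge\ \frac{\rho^2}2 .
$$
As $\epsilon_0<1/10$, we conclude that
$$
B_{n,p}\ \ge\ \frac{400p}n+25\rho^4.\tag{2.4}
$$

We may assume $B_{n,p}<1$, since otherwise (1.1) is trivial. Then $\rho<0.45$ and $p/n<1/400$. By $e^{-u}\le1/u$, the failure probability in (2.3) is at most $12/\big(n(\frac12-\rho)^2\big)$.

- If $p\ge12$, this is at most $4800/n\le400p/n$.
- If $p\le11$, then $\rho^2\le12p/n<0.04$, so it is at most $12/(0.09\,n)\le400p/n$.

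In both cases (2.4) yields (1.1). ∎

The expansion of $B_{n,p}$ stated after (1.1) is immediate from $\psi_1(x)=1/x+O(x^{-2})$ and $\psi(x)=\log x+O(1/x)$.

### 2.3. The least squares estimator

Put $\sigma=\lambda_{\min}(\Sigma_*)$. Since $\bar\Sigma$ is the orthogonal projection of $S_n$ onto $\mathcal L$ and $\Sigma_*\in\mathcal L$,
$$
\|S_n-\bar\Sigma\|_F^2+\|\bar\Sigma-\Sigma_*\|_F^2=\|S_n-\Sigma_*\|_F^2\ \le\ \|\Sigma_*\|^2R_*^2=(\kappa\sigma R_*)^2.\tag{2.5}
$$

**Theorem 2.5.** *Suppose that $\epsilon_n>0$, and let $c=(1+\kappa\sqrt p)/(1+\kappa)\ge1$. With probability at least*
$$
1-e^{-c\,n\epsilon_n^2/2},
$$
*the region $\Delta_{2S_n}$ contains $\Sigma_*$, $\hat\Sigma$ and $\bar\Sigma$ simultaneously. In particular, (1.2) and the two one-sided bounds preceding it hold.*

*Proof.* Suppose that $R_*<1/(1+\kappa)$. Then $R_*<\frac12$, so Lemma 2.3 covers $\Sigma_*$ and $\hat\Sigma$. From (2.5) and $S_n\succeq(1-R_*)\Sigma_*$ we get
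$$
\|\bar\Sigma-S_n\|\ \le\ \kappa\sigma R_*\ <\ (1-R_*)\sigma\ \le\ \lambda_{\min}(S_n).
$$
Hence $-S_n\prec\bar\Sigma-S_n\prec S_n$, which says that $\bar\Sigma\in\Delta_{2S_n}$.

Again it remains to compare constants. Write $\epsilon_n=\sqrt{1+\delta}-\sqrt{1+\nu}$, where
$$
\delta=\frac1{1+\kappa\sqrt p},\qquad\nu=\frac{p-1+2\sqrt{p(n-1)}}n .
$$
Then $\nu<\delta$ and $c\delta=1/(1+\kappa)$. Since $\kappa\ge1$, we have $2c\ge1+\sqrt p\ge\sqrt{p+2}$. Together with (2.2), this gives
$$
c\nu\ \ge\ \frac{\sqrt{p(n-1)(p+2)}}n\ \ge\ \rho .
$$
Using $1+cx\le c(1+x)$, we obtain
$$
\sqrt{1+c\delta}-\sqrt{1+\rho}\ \ge\ \int_\nu^\delta\frac{c\,dx}{2\sqrt{1+cx}}\ \ge\ \sqrt c\int_\nu^\delta\frac{dx}{2\sqrt{1+x}}=\sqrt c\,\epsilon_n .
$$
Lemma 2.2 with $r=c\delta$ finishes the proof. ∎

### 2.4. Hill-climbing from the least squares estimator

The motivation for these theorems in [ZUR17] is that an ascent method started at $\bar\Sigma$ should find the MLE. For this one also needs to know that the iterates never leave $\Delta_{2S_n}$. Lemma 2.3 supplies this as well.

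**Proposition 2.6.** *Suppose that $R_*<1/(3\kappa)$. Then $\bar\Sigma\in\mathcal M$, and every sequence in $\mathcal M$ that starts at $\bar\Sigma$ and has nondecreasing likelihood stays in $\Delta_{2S_n}$. If all its limit points are stationary for $\ell$ on $\mathcal M$, then it converges to $\hat\Sigma$.*

*Proof.* By (2.5), both $\|S_n-\bar\Sigma\|_F$ and $\|\bar\Sigma-\Sigma_*\|_F$ are less than $\sigma/3$. Hence $\bar\Sigma\succ\frac23\sigma I_p$ and
$$
R(\bar\Sigma)\le\|\bar\Sigma^{-1}\|\,\|S_n-\bar\Sigma\|_F<\tfrac12 .
$$
By Lemma 2.3 with $\Sigma_0=\bar\Sigma$, the sequence stays in a compact subset of $\Delta_{2S_n}$. By Proposition 2.1, the only stationary point there is $\hat\Sigma$. ∎

For fixed $p$ and $\kappa$, Lemma 2.2 shows that the hypothesis fails with probability exponentially small in $n$.

## 3. Discussion

Lemma 2.2 replaces both of the probabilistic arguments in [ZUR17]. The law of the Wishart determinant, its moment-generating function and the union bounds are no longer needed. Neither is the Davidson–Szarek theorem, whose proof requires Gaussian comparison inequalities in addition to Gaussian concentration. The only moment computed in Section 2 is (2.2), and the functions $\psi$ and $\psi_1$ enter only because (1.1) is stated in terms of them.

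The shorter argument also gives better bounds. The trace and the log-determinant each fluctuate on the scale $n^{-1/2}$, but these fluctuations cancel in the likelihood. Estimating the two terms separately loses the cancellation, whereas the quadratic bound on $f$ keeps it. For example, by (2.2) and (2.3), $n\ge(2p+13)^2$ observations place the MLE in $\Delta_{2S_n}$ with probability at least $0.95$. For $p=10$ this is $1089$ observations, while (1.1) requires at least $80{,}000$.

Like (1.1) and (1.2), our bounds are informative only when $n$ is at least of order $p^2$. The rule of thumb $n\simeq14p$ in [ZUR17] comes from the event (2.1), which involves $\Sigma_*$ alone. It rests on Ma's Tracy–Widom approximation [Ma12] to the right-hand side of (2.1). That approximation applies unchanged, and it plays no part in the theorems about the estimators, either here or in [ZUR17].

## Appendix A. The bound (1.1) from Markov's inequality

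By Lemma 2.3 and (2.4), the bound (1.1) also follows from the next estimate, which uses no concentration theorem.

**Proposition A.1.** *For all $n>p$, we have $\mathbb P(R_*\ge\frac12)\le16\rho^4+192\,p/n$.*

*Proof.* Let $z_1,\dots,z_{n-1}$ be the columns of $Z$, and put $Y_k=z_kz_k^T-I_p$ and $Q_k=z_k^Tz_k$. Expanding the square gives
$$
n^2R_*^2=\Big\|\sum_kY_k-I_p\Big\|_F^2=\text{const}+\sum_k(Q_k^2-4Q_k)+2\sum_{k<l}\operatorname{tr}(Y_kY_l).
$$
The summands are pairwise uncorrelated, because the $Y_k$ are independent and centered. The moments $\mathbb EQ_k^j=p(p+2)\cdots(p+2j-2)$ give
$$
\operatorname{Var}(Q_k^2-4Q_k)=8p(p^2+p+2)\le8pn^2 .
$$
Conditioning on $Y_l$ gives
$$
\operatorname{Var}\operatorname{tr}(Y_kY_l)=2\,\mathbb E\|Y_l\|_F^2=2p(p+1)\le2pn .
$$
There are at most $n$ summands of the first kind and $n^2/2$ of the second, so $\operatorname{Var}(R_*^2)\le12p/n$. By Markov's inequality,
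$$
\mathbb P(R_*\ge\tfrac12)\le16\,\mathbb ER_*^4=16\rho^4+16\operatorname{Var}(R_*^2)\le16\rho^4+192\,p/n. \qquad ∎
$$

## References

[Alz97] H. Alzer. On some inequalities for the gamma and psi functions. *Math. Comp.* 66 (1997), 373–389.

[And70] T. W. Anderson. Estimation of covariance matrices which are linear combinations or whose inverses are linear combinations of given matrices. In *Essays in Probability and Statistics*, Univ. of North Carolina Press, 1970, 1–24.

[And73] T. W. Anderson. Asymptotically efficient estimation of covariance matrices with linear structure. *Ann. Statist.* 1 (1973), 135–141.

[BLM13] S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities: A Nonasymptotic Theory of Independence*. Oxford Univ. Press, 2013.

[DS01] K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, Vol. I, North-Holland, 2001, 317–366.

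[Fel73] J. Felsenstein. Maximum-likelihood estimation of evolutionary trees from continuous characters. *Amer. J. Human Genetics* 25 (1973), 471–492.

[KK17] A. B. Kashlak and L. Kong. Nonasymptotic estimation and support recovery for high dimensional sparse covariance matrices. arXiv:1705.02679.

[KL17] V. Koltchinskii and K. Lounici. Concentration inequalities and moment bounds for sample covariance operators. *Bernoulli* 23 (2017), 110–133.

[Ma12] Z. Ma. Accuracy of the Tracy–Widom limits for the extreme eigenvalues in white Wishart matrices. *Bernoulli* 18 (2012), 322–359.

[STZ20] B. Sturmfels, S. Timme and P. Zwiernik. Estimating linear covariance models with numerical nonlinear algebra. *Algebr. Stat.* 11 (2020), 31–52.

[Wat64] G. S. Watson. A note on maximum likelihood. *Sankhyā Ser. A* 26 (1964), 303–304.

[ZUR17] P. Zwiernik, C. Uhler and D. Richards. Maximum likelihood estimation for linear Gaussian covariance models. *J. R. Stat. Soc. Ser. B* 79 (2017), 1269–1292. Theorem numbers refer to arXiv:1408.5604.

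[Zwi23] P. Zwiernik. Entropic covariance models. arXiv:2306.03590.
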